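\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\SJR}{\le_{\mathrm{SJT}}}
\newcommand{\nSJR}{\not\le_{\mathrm{SJT}}}
\newcommand{\SJL}{<_{\mathrm{SJT}}}
\newcommand{\SJE}{\equiv_{\mathrm{SJT}}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\ltt}{\le_{\mathrm{tt}}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\seq}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Density and countability in the SJT degrees}
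\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
SJT reducibility is the weakening of Turing reducibility that corresponds to
strong jump traceability. We prove that the c.e.\ SJT-degrees are dense; indeed,
every countable partial order embeds into each of their nontrivial intervals. We
also prove that SJT-equivalent sets have Turing equivalent jumps, so that every
SJT-degree is countable. Finally, we build a $K$-trivial set whose SJT-degree
contains no c.e.\ set. These results answer three questions of Greenberg, Nies
and Turetsky and confirm one of their conjectures.
\end{abstract}

\maketitle

\section{Introduction}

A lowness property of sets of natural numbers can often be turned into a way of
comparing two sets. By relativising part of its definition, one obtains a
pre-ordering that is implied by Turing reducibility. Such pre-orderings are known
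as \emph{weak reducibilities} \cite[Section~5.6]{Nies:book}. Two basic questions
arise for each of them. Are its degrees countable? Do its c.e.\ degrees satisfy
an analogue of the density theorem of Sacks~\cite{Sacks}? We answer both
questions for the reducibility associated with strong jump traceability.

\subsection{SJT reducibility}
An \emph{order function} is a computable, nondecreasing, unbounded function with
positive values. A \emph{trace} for a partial function $\psi$ is a sequence
$\seq{T_x}$ of finite sets such that $\psi(x)\in T_x$ whenever $\psi(x)$ is
defined. It is \emph{$h$-bounded} if $|T_x|\le h(x)$ for all $x$, and
\emph{$B$-c.e.}\ if the sets $T_x$ are uniformly c.e.\ in $B$. We write $J^A$ for
the universal $A$-partial computable function, $J^A(\seq{e,x})=\Phi_e^A(x)$.

\begin{definition}[{\cite[8.4.37]{Nies:book}}]
$A\SJR B$ if $J^A$ has an $h$-bounded $B$-c.e.\ trace for every order
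function~$h$.
\end{definition}

This relation is transitive. Its least degree consists of the strongly jump
traceable sets of Figueira, Nies and Stephan~\cite{FNS}, a much studied proper
subclass of the $K$-trivial sets \cite{CDG,DG,DGT,GT}. Greenberg, Nies and
Turetsky~\cite{GNT} characterised $\SJR$ by cost functions on the jump traceable
sets, and by computability from random oracles on the $K$-trivial sets.

\subsection{The structure of the SJT degrees}
Our first theorem solves the density problem posed in \cite[Section~4.1]{GNT}.

\begin{theorem}\label{thm:density}
Suppose that $A$ and $B$ are c.e.\ and $A\SJL B$. Then there is a c.e.\ set $C$
with $A\SJL C\SJL B$. Moreover, every countable partial order embeds into the
c.e.\ SJT-degrees strictly between those of $A$ and~$B$.
\end{theorem}

No lowness or Turing comparability is assumed. The proof has two further
consequences. The first was conjectured in \cite[Section~4.1]{GNT}.

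\begin{corollary}\label{cor:incomparable}
Every c.e.\ set that is not strongly jump traceable computes two
SJT-incomparable c.e.\ sets.
\end{corollary}

\begin{corollary}\label{cor:join}
If $A$ and $B$ are c.e.\ and $A\SJE B$, then $A\oplus B\SJE A$.
\end{corollary}

For the least degree, Corollary~\ref{cor:join} is the theorem of Cholak, Downey
and Greenberg \cite{CDG} that the c.e.\ strongly jump traceable sets are closed
under join. When $A\oplus B$ is jump traceable it follows from~\cite{GNT}.

Our second theorem concerns arbitrary sets. Ng~\cite{Ng} showed that continuum
many sets are SJT-reducible to $\emptyset'$. The degree of a jump traceable set
is known to be countable, and \cite[Section~4.2]{GNT} leaves open whether all
degrees are.

\begin{theorem}\label{thm:countable}
If $A\SJE B$, then $A\ltt B'$ and $A'\equiv_{\mathrm T}B'$. In particular, every
SJT-degree is countable.
\end{theorem}

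Thus the Turing degree of the jump is an invariant of the SJT-degree. For
LR-reducibility the corresponding fact comes from the theory of $K$-triviality
\cite{Nies:AM,KMS}. Our proof is combinatorial and uses no measure. The case
$B=\emptyset$ recovers the result of Downey and Greenberg~\cite{DG} that strongly
jump traceable sets are~$\Delta^0_2$.

Our third theorem gives a negative answer to a question in
\cite[Section~4.3]{GNT}.

\begin{theorem}\label{thm:noce}
There is a $K$-trivial d.c.e.\ set that is not SJT-equivalent to any c.e.\ set.
\end{theorem}

\subsection{The difficulty with joins}
In the Turing degrees, one finds a set between $A$ and $B$ in the form
$A\oplus D$ with $D\leT B$. Such a set is automatically below $B$. For $\SJR$
this fails, even for c.e.\ sets. There is a promptly simple, strongly jump
traceable set $A$ \cite{FNS}, and by \cite{AJSS} there is a low c.e.\ set $B$
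with $A\oplus B\equiv_{\mathrm T}\emptyset'$. Then $A\SJR B$, but
$A\oplus B\nSJR B$ by Lemma~\ref{lem:basic}(b) below. The main work in
Theorem~\ref{thm:density} is to find a set $D$ that changes often enough to lift
$A\oplus D$ above~$A$, and rarely enough to keep it below~$B$.

The same problem affects Theorem~\ref{thm:countable}. Since $A$ need not compute
$B$, it cannot follow the enumeration of a $B$-c.e.\ trace, as the box promotion
arguments of \cite{CDG,DG,DGT} require. We replace promotion by repeated
compression, using an idea from the distributed colouring algorithm of Cole and
Vishkin~\cite{CV}.

\section{Traces and width}

For a binary string $\sigma$, the notation $J^\sigma(x)\conv$ means that
$x<|\sigma|$ and the computation halts in at most $|\sigma|$ steps, consulting
only $\sigma$. Likewise, if $W$ is a c.e.\ operator, then $W^\sigma$ is a finite
set that is computable from $\sigma$ and grows with $\sigma$. By halting
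enumerations, we can make an oracle trace respect its bound for every oracle. We
use freely that a trace which is correct and $h$-bounded on almost all inputs can
be repaired. We also use the following property of a computable enumeration
$\seq{X_s}$: the stages $s$ at which a given string is an initial segment of
$X_s$ form an interval.

\begin{lemma}\label{lem:basic}
Suppose that $X\SJR Y$.
\begin{itemize}
\item[(a)] Let $\seq{I_n}$ be a computable sequence of disjoint nonempty finite
sets, given by canonical indices, and let $k$ be an order function. Every
$X$-partial computable function on $\bigcup_n I_n$ has a $Y$-c.e.\ trace with
$|T_y|\le k(n)$ for $y\in I_n$.
\item[(b)] $X'\leT X\oplus Y'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Number the inputs block by block. The required bound becomes an order
function $h$, and the partial function is some $\Phi_e^X$. Trace $J^X$ with an
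order function $g$ such that $g(\seq{e,y})\le h(y)$ for all~$y$.

(b) Take a $Y$-c.e.\ trace for the function that maps $x$ to the shortest
$\sigma\prec X$ with $J^\sigma(x)\conv$. The oracle $Y'$ lists $T_x$, and $X$
checks whether some member of $T_x$ witnesses convergence.
\end{proof}

The \emph{width} of a set of strings is the supremum of the sizes of its
antichains. The next lemma says that for c.e.\ sets, a bounded number of initial
segments can be traced together with small width. The tests indexed by sets $Z$
in its proof are a form of the hypercube tests of \cite{DGT,GNT}. The labels let
us use them although $X$ has no access to~$Y$.

\begin{lemma}\label{lem:width}
Suppose that $X$ and $Y$ are c.e.\ and $X\SJR Y$. Let $\seq{M_n}$ be a uniformly
$X$-c.e.\ sequence of sets of initial segments of $X$, with $|M_n|\le N(n)$ for
some positive computable function $N$. For each order function $k$ there is a
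uniformly $Y$-c.e.\ sequence $\seq{V_n}$ of sets of strings such that
$M_n\subseteq V_n$ and $V_n$ has width at most $k(n)$.
\end{lemma}

\begin{proof}
Closing $V_n$ under initial segments does not change its width. So we may
lengthen each element of $M_n$ until it extends the earlier elements and bounds
the use and running time of its own enumeration. We may therefore assume that
there are uniformly computable antichains $L_{n,i}$, for $i<N(n)$, such that each
element of $L_{n,i+1}$ properly extends an element of $L_{n,i}$, and $M_n$
consists of the initial segments of $X$ in $L_n=\bigcup_i L_{n,i}$. Let
$\seq{F^Y_{n,i}}$ trace the function that maps $(n,i)$ to the initial segment of
$X$ in $L_{n,i}$, with $|F^\tau_{n,i}|\le k(n)$ for all~$\tau$.

A string $\tau$ \emph{endorses} $\sigma\in L_{n,i}$ at stage $t$ if
$|\sigma|,|\tau|\le t$, $\sigma\prec X_t$, $\tau\prec Y_t$ and
$\sigma\in F^\tau_{n,i}$. At the first stage $s\ge|\sigma|$ with
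$\sigma\prec X_s$, if there is one, we give $\sigma$ a \emph{label} in
$\{0,\dots,k(n)\}$. We choose it to differ from the label of every
$\sigma'\in L_{n,i}$ that was endorsed before stage $s$ by some $\tau\prec Y_s$.
All such $\sigma'$ lie in $F_{n,i}^{Y_s\rest s}$, so a label is available. The
\emph{tag} of $\sigma$ is the pair consisting of $i$ and its label. Tags are
given by a partial computable function.

Call $\sigma$ \emph{accepted} if at some stage it is endorsed by an initial
segment of~$Y$. Distinct accepted strings $\sigma',\sigma\in L_{n,i}$ have
distinct labels. Indeed, they are incomparable, so they are initial segments of
$X_s$ during disjoint intervals of stages, say $\sigma'$ first. Then $\sigma'$ is
endorsed by some $\tau\prec Y$ before $\sigma$ is labelled. Since $Y$ is c.e.,
$\tau\prec Y_s$ still holds at the stage $s$ when $\sigma$ is labelled.

Let $G_n$ consist of those $\sigma\in L_n$ such that $\sigma$ and all its initial
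segments in $L_n$ are accepted. These sets are uniformly $Y$-c.e., we have
$M_n\subseteq G_n$, and distinct elements of $G_n$ have distinct tags. For a set
$Z$ of possible tags, call $\sigma\in G_n$ \emph{$Z$-first} if its tag is in $Z$
and none of its proper initial segments in $L_n$ has a tag in $Z$. The function
that maps $(n,Z)$ to the $Z$-first element of $M_n$, if there is one, is
$X$-partial computable. Let $\seq{H_{n,Z}}$ be a $Y$-c.e.\ trace for it with
$|H_{n,Z}|\le k(n)$. Put
\[
V_n=\{\sigma\in G_n : \sigma\in H_{n,Z}\text{ for every $Z$ such that $\sigma$ is $Z$-first}\}.
\]
These sets are uniformly $Y$-c.e., and $M_n\subseteq V_n$. Let $E\subseteq V_n$
be an antichain and let $Z$ be the set of tags of its elements. A proper initial
segment in $L_n$ of an element of $E$ lies in $G_n\setminus E$, so its tag is not
in $Z$. Hence every element of $E$ is $Z$-first, and $E\subseteq H_{n,Z}$.
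\end{proof}

\section{Density of the c.e.\ degrees}\label{sec:density}

The proof of Theorem~\ref{thm:density} has two steps. The first finds, inside a
given interval, a nontrivial interval with Turing comparable endpoints. The
second deals with intervals of that kind. For a set $E$, let $E_i$ be the set of
elements of $E$ of the form $\seq{i,y}$, and let $E_{\ne i}=E\setminus E_i$.

\begin{proposition}\label{prop:towers}
Suppose that $A$ and $B$ are c.e., $A\SJR B$ and $A\oplus B\nSJR A$. Then there
is a c.e.\ set $D\leT A\oplus B$ such that $A\oplus D\SJR B$ and
$A\oplus D\nSJR A$.
\end{proposition}

\begin{proposition}\label{prop:comparable}
Suppose that $A\leT C$ are c.e.\ and $C\nSJR A$. Then there is a c.e.\ set
$E\leT C$ such that $A\oplus E_i\nSJR A\oplus E_{\ne i}$ for all~$i$.
\end{proposition}

Proposition~\ref{prop:comparable} adapts the coding and preservation strategies
of Sacks~\cite{Sacks}. For LR-reducibility, density between Turing comparable
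c.e.\ sets is treated in~\cite{BLS}.

\subsection{A proof of Theorem~\ref{thm:density} and its corollaries}
Let $A\SJL B$ be c.e. Then $A\oplus B\nSJR A$, so Proposition~\ref{prop:towers}
gives a set $D$. Apply Proposition~\ref{prop:comparable} to $A$ and
$C=A\oplus D$. Fix a computable partial order $\sqsubseteq$ on $\NN$ into which
every countable partial order embeds, and let
\[
F_p=A\oplus\bigcup_{q\sqsubseteq p}E_q .
\]
Each $F_p$ is c.e., and $A\leT F_p\leT C\SJR B$. If $p\sqsubseteq p'$ then
$F_p\leT F_{p'}$. Otherwise $F_{p'}\leT A\oplus E_{\ne p}$, while
$A\oplus E_p\leT F_p$, and so $F_p\nSJR F_{p'}$. Thus every countable partial
order embeds into the closed interval. By first adding a new least and a new
greatest element to the partial order, we obtain an embedding into the open
interval.

Corollary~\ref{cor:incomparable} is Proposition~\ref{prop:comparable} for
computable $A$. For Corollary~\ref{cor:join}, suppose that $A\oplus B\nSJR A$.
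Proposition~\ref{prop:towers} gives $A\oplus D\SJR B\SJR A$ and
$A\oplus D\nSJR A$, a contradiction.

\subsection{Guarded constructions}
Both propositions are proved by a construction along the true stages of $A$, in
the sense of Dekker and Lachlan (see~\cite{Soare}). We describe a format which
ensures that the resulting set is c.e., rather than only c.e.\ in~$A$.

Replacing $A$ by $A\oplus\NN$, we may assume that $A$ is infinite. Let
$a_0,a_1,\dots$ enumerate $A$ without repetitions, and put
$A_s=\{a_0,\dots,a_s\}$ and $\alpha_s=A_s\rest(a_s+1)$. Write $s\preceq t$ if
$\alpha_s\preceq\alpha_t$. Equivalently, $s\le t$ and $a_u>a_s$ for all
$u\in(s,t]$. The predecessors of a stage are linearly ordered, and if
$s\preceq t$ and $s\le u\le t$, then $s\preceq u$. Let $t^-$ be the immediate
predecessor of $t$, if it exists. A stage $s$ is \emph{true} if
$\alpha_s\prec A$. The true stages form an infinite $A$-computable chain that is
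closed under predecessors. If $s$ is true, then $s\preceq t$ for all $t\ge s$.

Fix a computable enumeration of a set $B$. A \emph{guarded construction} of a set
$D$, with guards from $B$, is a computable construction of the following kind.
\begin{itemize}
\item At the end of each stage there is a finite \emph{configuration}, which
includes a set of \emph{active followers}. Stage $s$ starts from the
configuration at the end of stage $s^-$, or from the initial configuration if
$s^-$ does not exist.
\item A follower appointed at stage $s$ exceeds $s$, all $a_u$ with $u\le s$, and
all followers appointed earlier, whether or not this was at a predecessor of $s$.
It receives a \emph{guard}, which is an initial segment of $B_s$.
\item At the start of stage $s$, every active follower whose guard is not an
initial segment of $B_s$ is \emph{fired}: it becomes inactive, and is put into
$D$ if it is not there already. Nothing else ever enters $D$. We write $D_s$ for
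the set of all numbers enumerated so far.
\item During the rest of the stage, the construction may appoint new followers
and may make followers inactive without firing them.
\end{itemize}
The set $D$ is c.e. A follower that is active at the end of stage $s$ has a guard
that is an initial segment of $B_s$, and so is not in $D_s$. Call a guard
\emph{correct} if it is an initial segment of $B$. Call a number \emph{old at
$s$} if it is at most $a_s$, or at most some follower appointed by the end of
stage~$s$.

\begin{lemma}\label{lem:guard}
In a guarded construction the following hold.
\begin{itemize}
\item[(a)] Suppose that $s\preceq t$, $z$ is old at $s$, and
$z\in D_t\setminus D_s$. Then $z$ is active at the end of stage $s$, and is fired
at some stage $u$ with $s\prec u\preceq t$. In particular, its guard is not
correct.
\item[(b)] $D\leT A\oplus B$.
\end{itemize}
\end{lemma}

\begin{proof}
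(a) The follower $z$ was appointed by stage $s$, and is fired at some
$v\in(s,t]$. Let $u\preceq t$ be least with $u\ge v$. Then $s\preceq u^-<v\le u$,
so $u^-\prec v$. Since $z$ is active at the start of stage $v$, it is active at
the end of stages $s$ and $u^-$. Its guard is not an initial segment of $B_v$,
hence not of $B_u$. So $z$ is fired at~$u$.

(b) We can decide whether $z$ is ever appointed. If it is, ask $B$ whether its
guard is correct. If so, $z\notin D$. If not, use $A$ to find a true stage $t$
after the appointment such that the guard is not an initial segment of $B_t$.
Then $z$ is not active at the end of stage $t$, so by (a), $z\in D$ iff
$z\in D_t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comparable}}
Fix an order function $h$ such that $J^C$ has no $h$-bounded $A$-c.e.\ trace. Let
$g$ be an order function with $g(\seq{e,x})\le h(x)$ whenever $e\le x$. Note that
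if $C\leT X$, then $J^X$ has no $g$-bounded $A$-c.e.\ trace.

List all $g$-bounded oracle traces as $T^0,T^1,\dots$. For $k=\seq{i,e}$,
requirement $R_k$ asks that $T^e$, with oracle $A\oplus E_{\ne i}$, is not a
trace for $J^{A\oplus E_i}$. We give a guarded construction of $E$ with guards
from $C$. The configuration includes a counter $\lambda_k$ for each $R_k$,
initially~$0$. At stage $s$, after the firing, do the following for each
$k=\seq{i,e}\le s$ in turn.
\begin{itemize}
\item[(i)] Suppose that $\lambda_k\le|\alpha_s|$, and that whenever $J(x)$
converges with oracle $(\alpha_s\rest\lambda_k)\oplus(E_{i,s}\rest\lambda_k)$,
its value appears in $T^e_x$ with oracle
$\alpha_s\oplus(E_{\ne i,s}\rest|\alpha_s|)$. Then $R_k$ \emph{acts}: it
increases $\lambda_k$ by one, and makes all followers of requirements $R_{k'}$
with $k'>k$ inactive.
\item[(ii)] For each $m\le\lambda_k$, if $R_k$ has no active follower with guard
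$C_s\rest m$, it appoints one of the form $\seq{i,y}$.
\end{itemize}

By Lemma~\ref{lem:guard}(b), $E\leT C$. We show by induction on $k$ that, at true
stages, $R_k$ acts finitely often and appoints finitely many followers. Choose a
true stage $s_0$ such that at later true stages no $R_{k'}$ with $k'<k$ acts or
has a follower fired.

Suppose that $R_k$ acts at infinitely many true stages. If it acts at a true
stage $s>s_0$, then $E_{\ne i}\rest|\alpha_s|$ never changes again. For by
Lemma~\ref{lem:guard}(a), a change needs a follower $z\le a_s$ that is active at
the end of stage $s$ and is fired at a later true stage. Only $R_k$ can own such
a follower, and its followers have the form $\seq{i,y}$. It follows that
$E_{\ne i}\leT A$. As $\lambda_k$ tends to infinity, it also follows that $T^e$,
with oracle $A\oplus E_{\ne i}$, traces $J^{A\oplus E_i}$. So $J^{A\oplus E_i}$
has a $g$-bounded $A$-c.e.\ trace.

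On the other hand, a follower of $R_k$ that is active at the end of a true stage
after $s_0$ stays out of $E$ iff its guard is an initial segment of $C$. For each
$m$ there is eventually such a follower with guard $C\rest m$. Hence
$C\leT A\oplus E_i$, contrary to the choice of~$g$.

So $\lambda_k$ reaches a final value along the true stages, and $R_k$ appoints
finitely many followers there. If $R_k$ were not met, the condition in (i) would
hold for this final value at all sufficiently late true stages, and $R_k$ would
act again. This proves the proposition.

\subsection{Proof of Proposition~\ref{prop:towers}}
Fix an order function $h$ such that $J^{A\oplus B}$ has no $h$-bounded $A$-c.e.\
trace. Let $d(n)=(n+1)^2$. Fix uniformly c.e.\ operators $W_n$ such that:
\begin{itemize}
\item $W_n^A$ is a set of strings of width at most $d(n)$;
\item if $\seq{V_n}$ is uniformly $A$-c.e.\ and each $V_n$ has width at most
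$n+1$, then $V_n\subseteq W_n^A$ for almost all $n$.
\end{itemize}
To obtain $W_n$, take the union of the $n$th components of the first $n+1$
oracle-c.e.\ sequences, halting each just before its width would exceed $n+1$.
Let
\[
b(n)=1+d(n)+n\,(d(n)+n+1),
\]
and fix an order function $r$ with $b(r(x))\le h(x)$ for almost all $x$. Let
$\nu(n)$ be the number of $x$ with $r(x)\le n$. The function $\nu$ is computable.

Here is the idea. To keep $A\oplus D$ below $B$, we want each computation
$J^{A\oplus D}(w)$ to be destroyed only a computably bounded number of times
along the true stages. It would be natural to let a follower enter $D$ only after
a string that it will destroy has appeared in some $W^A_n$, since the width of
$W_n^A$ limits how often this happens. But a guarded construction cannot wait for
this: a follower is liable to be fired from the moment it is appointed.

We therefore submit the string to many levels $n$, one at a time and \emph{from
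the top down}. If a computation for $w$ converges after the string has appeared
at level $w$, we let the follower destroy it, and charge the injury to $W^A_w$.
If it converges earlier, we give up the follower. The string has then not been
submitted to any level below $w$. So each level wastes only a bounded number of
strings.

\subsubsection*{The construction}
Let $Y$ be $B$ or $D$. The \emph{$Y$-computation for $x$ at stage $s$} is the
string $(\alpha_s\rest m)\oplus(Y_s\rest m)$ for the least $m\le|\alpha_s|$ such
that $J(x)$ converges with this oracle, if there is such an $m$. We call $m$ its
\emph{use}. A number $w$ \emph{appears} at stage $s$ if it has a $D$-computation
at $s$ that is not its $D$-computation at $s^-$.

We give a guarded construction of $D$ with guards from $B$. Each follower $z$
belongs to a \emph{tower} for some number $x$. A tower also has a \emph{test
string}, which is fixed, and a \emph{height}, which can decrease. A tower and its
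follower are active at the same times, and each $x$ has at most one active tower.
Stage $s$ has four steps.
\begin{enumerate}
\item After the firing, each tower whose test string is not an initial segment of
$D_s$ \emph{falls}, and becomes inactive. This will include the towers of the
followers just fired.
\item Each $w$ that appears at $s$ \emph{cancels} all active towers of height at
least $w$. They become inactive.
\item Suppose that $x$ has a $B$-computation at $s$, with use $m$, and has no
active tower. Start a tower for $x$ with a new follower $z$, guard $B_s\rest m$,
test string $D_s\rest(z+1)$ and height $m+r(x)$. Among the towers started at this
stage, those with shorter guards receive smaller followers.
\item If an active tower for $x$ has height $\ell\ge r(x)$ and its test string is
in $W_\ell^{\alpha_s}$, decrease its height by one. A tower for $x$ is
\emph{complete} once its height is $r(x)-1$.
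\end{enumerate}
By Lemma~\ref{lem:guard}(b), $D\leT A\oplus B$.

\subsubsection*{Verification}
From now on all stages are true stages, and all towers and events are those
occurring at true stages, except where stated otherwise in the proof of
Claim~\ref{cl:below}. We begin with three observations.

\begin{itemize}
\item[(H)] \emph{If a tower for $x$ has height less than $n$, then $r(x)\le n$,
and either its guard is shorter than $n$ or its test string is in $W_n^A$.}

Indeed, its height either began below $n$ or was decreased from $n$ to $n-1$.

\item[(S)] \emph{Suppose that $w$ appears at $s$ with use $m$. Any tower with
follower $z<m$ that is active at the end of stage $s$, or later, has height less
than $w$.}

Indeed, $z\le a_s$, so the tower was started before $s$ and survived step (2).

\item[(T)] \emph{Let $s_1\le t_1\le s_2\le t_2\le\dots\le s_k\le t_k$. Suppose
that for each $j$, some tower started in $[s_j,t_j]$ has a test string
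$\delta_j\in W_n^A$ with $\delta_j\not\prec D_{t_j}$. Then $k\le d(n)$.}

Indeed, let $j<j'$. Then $\delta_{j'}$ is longer than $\delta_j$, and is an
initial segment of $D_u$ for some $u\ge t_j$, whereas $\delta_j$ is not. So the
strings $\delta_j$ form an antichain.
\end{itemize}
In particular, by (T), at most $d(n)$ towers for a fixed $x$ both fall and have
their test string in $W_n^A$.

\begin{claim}\label{cl:bounded}
Each $w$ appears at most $c(w)=1+w+\nu(w)d(w)$ times.
\end{claim}

\begin{proof}
Let $s<s'$ be successive stages at which $w$ appears. Some number below the use
at $s$ enters $D$ by stage $s'$. By Lemma~\ref{lem:guard}(a), it is a follower
that is active at the end of stage $s$ and is fired in $(s,s']$. By (S) and (H),
its tower is for some $x$ with $r(x)\le w$, and either its guard is shorter than
$w$ or its test string is in $W_w^A$. In the first case
$B_s\rest w\ne B_{s'}\rest w$, which happens for at most $w$ pairs $(s,s')$. The
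second case happens at most $d(w)$ times for each of the $\nu(w)$ possible
numbers~$x$.
\end{proof}

\begin{claim}\label{cl:below}
$A\oplus D\SJR B$.
\end{claim}

\begin{proof}
Let $k$ be an order function. Let $M_w$ be the set of $\alpha_s$ such that $s$ is
true and some $w'\le w$ appears at $s$. These sets are uniformly $A$-c.e., and
$|M_w|\le\sum_{w'\le w}c(w')$. Since $A\SJR B$, Lemma~\ref{lem:width} gives
uniformly $B$-c.e.\ sets $V_w\supseteq M_w$ of width at most $k(w)$.

Call a stage $s$, true or not, \emph{safe for $w$} if $w$ has a $D$-computation
at $s$, and every follower below its use that is active at the end of stage $s$
has a correct guard. This is decidable in $B$. Let $T_w$ be the set of values of
the $D$-computations for $w$ at stages $s$, true or not, that are safe for $w$
and satisfy $\alpha_s\in V_w$. These sets are uniformly $B$-c.e. If $s$ is safe
for $w$ and $s\preceq t$, then by Lemma~\ref{lem:guard}(a), $w$ has the same
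$D$-computation at $t$ as at $s$. So distinct elements of $T_w$ come from
incomparable strings in $V_w$, and $|T_w|\le k(w)$.

Suppose that $J^{A\oplus D}(w)$ converges, with use $m$. Its computation appears
at some true stage $s_0$ and is present at all later true stages. By
Claim~\ref{cl:bounded}, there is a last true stage $s\ge s_0$ at which some
$w'\le w$ appears. Then $\alpha_s\in V_w$. Consider a follower $z<m$ that is
active at the end of stage $s$. Its tower has height less than $w$ by (S), so by
the choice of $s$ it is never cancelled. It never falls either, as $D\rest m$ has
settled. So $z$ stays active at all later true stages, and its guard is correct.
Thus $s$ is safe for $w$, and $J^{A\oplus D}(w)\in T_w$.
\end{proof}

It remains to show that $A\oplus D\nSJR A$. Let $T_x$ now be the set of values of
those $B$-computations for $x$ whose towers become complete. These sets are
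uniformly $A$-c.e.

\begin{claim}\label{cl:size}
$|T_x|\le b(r(x))$ for all $x$.
\end{claim}

\begin{proof}
Let $n=r(x)$. We count the towers for $x$ that become complete. Each has its test
string in $W_n^A$. At most one of them stays active forever, and at most $d(n)$
of them fall. Each of the others is cancelled by some $w<n$. So it suffices to
show that a fixed $w<n$ cancels at most $d(n)+n+1$ of them.

Let these towers be $P_1,\dots,P_k$, where $P_j$ is started at $s_j$ and
cancelled at $t_j$, so that $s_1<t_1\le s_2<t_2\le\cdots$. Let $j<k$. Since $w$
appears at both $t_j$ and $t_{j+1}$, some follower $z_j$ below the use of $w$ at
$t_j$ is active at the end of stage $t_j$ and is fired at a stage
$u_j\in(t_j,t_{j+1}]$. The follower of $P_{j+1}$ exceeds $z_j$. If
$s_{j+1}<u_j$, then $P_{j+1}$ would fall at $u_j$, before it is cancelled. Hence
$u_j\le s_{j+1}$.

If $z_j$ is less than the follower of $P_j$, then the test string of $P_j$ is not
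an initial segment of $D_{u_j}$. Otherwise $z_j$ is greater than that follower,
so its tower was started at $s_j$ or later. By (S) its height is less than $n$.
By (H), either its test string is in $W_n^A$, or its guard is shorter than $n$.
In the former case this test string is not an initial segment of $D_{u_j}$. In
the latter case $B_{t_j}\rest n\ne B_{u_j}\rest n$.

So for each $j<k$, either the interval $[s_j,u_j]$ is as described in (T), or
$B\rest n$ changes during $(s_j,u_j]$. Therefore $k-1\le d(n)+n$.
\end{proof}

\begin{claim}\label{cl:permanent}
If $J^{A\oplus B}(x)$ converges, then some tower for $x$ stays active forever.
\end{claim}

\begin{proof}
Let $m$ be the use. Consider only stages $s$ so late that $|\alpha_s|\ge m$,
$B\rest m$ has settled, and no $w\le m+r(x)$ appears any more. At the end of each
such stage, $x$ has an active tower, with guard $B\rest m$, and these towers are
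never cancelled. Let $q(s)$ be the number of followers, active at the end of
stage $s$, that are smaller than the follower for $x$ and whose guards are not
correct.

If the tower for $x$ does not fall at $s$, then $q(s)\le q(s^-)$. If it does
fall, then by Lemma~\ref{lem:guard}(a) one of the followers counted by $q(s^-)$
is fired at $s$, and all towers with larger followers fall too. The followers
appointed at $s$ below the new follower for $x$ have guards of length at most
$m$, which are correct. So $q(s)<q(s^-)$. This can happen only finitely often.
\end{proof}

Suppose for a contradiction that $A\oplus D\SJR A$. Let $M_n$ now be the set of
$\delta\prec D$ such that $\delta$ is the test string of a tower, for some $x$
with $r(x)\le n$, that at some time has height $n$. These sets are uniformly
$(A\oplus D)$-c.e. Such a tower never falls. So for each $x$, all but at most one
of them are cancelled, each by a different appearance of some $w\le n$. Hence
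\[
|M_n|\le\nu(n)\Bigl(1+\sum_{w\le n}c(w)\Bigr).
\]
Apply Lemma~\ref{lem:width} to $X=A\oplus D$, $Y=A$ and the strings
$(A\rest|\delta|)\oplus\delta$ for $\delta\in M_n$, with $k(n)=n+1$. Keeping only
the second half of each join does not increase width. So we obtain uniformly
$A$-c.e.\ supersets of the sets $M_n$ of width at most $n+1$. Thus there is $n_0$
such that $M_n\subseteq W_n^A$ for all $n\ge n_0$.

Suppose that $r(x)\ge n_0$ and $J^{A\oplus B}(x)$ converges. The tower given by
Claim~\ref{cl:permanent} has a correct guard, and its test string is an initial
segment of $D$. Whenever its height is some $\ell\ge r(x)$, this string is in
$M_\ell\subseteq W_\ell^A$, so the height eventually decreases. The tower
therefore becomes complete, and $J^{A\oplus B}(x)\in T_x$. By
Claim~\ref{cl:size}, $|T_x|\le h(x)$ for almost all $x$. So a finite modification
of $\seq{T_x}$ is an $h$-bounded $A$-c.e.\ trace for $J^{A\oplus B}$, contrary to
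the choice of $h$. This proves Proposition~\ref{prop:towers}, and with it
Theorem~\ref{thm:density}.

\section{Countability of the degrees}

We prove Theorem~\ref{thm:countable}. Suppose that $A\SJE B$. By
Lemma~\ref{lem:basic}(b) and symmetry, it suffices to show that $A\ltt B'$.

The oracle $A$ will write a binary word $w_m$ for each $m$. The word $w_m$
records the bit $A(m)$, together with enough information to pick out $w_{m+1}$
from a tree of small width enumerated by $B$. A single word then determines all
the later ones. Although $A$ cannot enumerate that tree, it can enumerate a
slightly wider one, by tracing the trace as in~\cite{GNT}. It describes $w_{m+1}$
by the positions and values of the bits at which other candidates branch off.
This is the compression step of Cole and Vishkin~\cite{CV}, and it makes sense
without any agreed numbering of the candidates.

\subsection{Writing the words}
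Let $\ell_m=2^{m+6}$. Let $I_m$ be the set of pairs $(m,Z)$, where $Z$ is a
nonempty antichain of strings of length at most $\ell_{m+1}$. For $y\in I_m$, let
$T_y$ be the union of the $y$th components of the first $m+1$ uniformly $A$-c.e.\
sequences, each halted after $m+1$ elements. Then $|T_y|\le(m+1)^2$. Every
$A$-c.e.\ trace that is bounded by $m+1$ on each $I_m$ is contained in
$\seq{T_y}$ on almost all blocks. Put
\[
G_m=\{v : |v|\le\ell_{m+1}\text{ and } v\in T_{m,Z}\text{ whenever } (m,Z)\in I_m\text{ and }v\in Z\}.
\]
These sets are uniformly $A$-c.e. An antichain $Z\subseteq G_m$ is contained in
$T_{m,Z}$, so $G_m$ has width at most $(m+1)^2$.

The words are built simultaneously by an $A$-computable process that only appends
bits. Initially $w_m$ is the single bit $A(m)$. At stage $s$, consider each $m<s$
and each $p<|w_{m+1}|$ that has not yet been recorded in $w_m$. Suppose that some
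string already enumerated into $G_m$ extends
\[
(w_{m+1}\rest p)\cat(1-w_{m+1}(p)).
\]
Then \emph{record} $p$, by appending to $w_m$ a block of $m+8$ bits: the number
$p$ written with $m+7$ bits, followed by the bit $w_{m+1}(p)$.

The strings that cause distinct positions to be recorded in $w_m$ are
incomparable. So at all times
\[
|w_m|\le 1+(m+1)^2(m+8)\le\ell_m .
\]
In particular, every position in $w_{m+1}$ is less than $2^{m+7}$, as the
construction requires. From now on, $w_m$ denotes the final word.

\subsection{Reading the words}
Let $\psi(m,Z)$ be the element of $Z$ that is an initial segment of $w_{m+1}$, if
there is one. This function is $A$-partial computable. Since $A\SJR B$, it has a
$B$-c.e.\ trace $\seq{U_y}$ that is bounded by $\lfloor\sqrt{m+1}\rfloor$ on
$I_m$. Since $B\SJR A$, the function that maps $(y,i)$ to the $i$th element
enumerated into $U_y$ has an $A$-c.e.\ trace with the same bound. Taking the
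union over $i$, we obtain $A$-c.e.\ supersets of the sets $U_y$ that are bounded
by $m+1$ on $I_m$. So there is $m_0$ such that $U_y\subseteq T_y$ whenever
$y\in I_m$ and $m\ge m_0$.

Define a set from $\seq{U_y}$ just as $G_m$ was defined from $\seq{T_y}$, and let
$H_m$ be its closure under initial segments. The tree $H_m$ contains $w_{m+1}$.
For $m\ge m_0$, each of its nodes has an extension in $G_m$. The trees $H_m$ are
uniformly $B$-c.e.\ and have height at most $\ell_{m+1}$. So $H_m$ is determined
by a computably given finite list of queries to~$B'$.

\begin{claim}
Let $m\ge m_0$. From $H_m$ and any string $v_m\succeq w_m$, we can compute a
string $v_{m+1}\succeq w_{m+1}$.
\end{claim}

\begin{proof}
Delete the first bit of $v_m$ and split the rest into blocks of $m+8$ bits,
ignoring an incomplete final block. Walk up $H_m$ from the root. At a node with
one child, move to that child. At a node of length $p$ with two children, follow
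the bit given by the first block that mentions $p$, or the bit $0$ if there is no
such block. Let $v_{m+1}$ be the leaf that we reach.

Suppose that the walk has reached $w_{m+1}\rest p$, where $p<|w_{m+1}|$. The
child $w_{m+1}\rest(p+1)$ is in $H_m$. If the other child is also in $H_m$, then
it has an extension in $G_m$, so $p$ is recorded in $w_m$. As $w_m\preceq v_m$,
the first block that mentions $p$ gives the bit $w_{m+1}(p)$. In either case the
walk moves to $w_{m+1}\rest(p+1)$.
\end{proof}

Start with $v_{m_0}=w_{m_0}$, which is a finite parameter. For $m\ge m_0$, the
trees $H_{m_0},\dots,H_{m-1}$ then determine $v_m$, whose first bit is $A(m)$.
Hence $A\ltt B'$, and Theorem~\ref{thm:countable} is proved.

\section{A $K$-trivial degree without c.e.\ sets}

We prove Theorem~\ref{thm:noce}. Let $\seq{\Omega_s}$ be an increasing computable
approximation of Chaitin's $\Omega$. Put
$\mathbf c_\Omega(x,s)=\Omega_s-\Omega_x$ for $x<s$, and
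$\mathbf c_\Omega(x,s)=0$ otherwise. We use the following result
from~\cite{Nies:cost}. A set $A$ is $K$-trivial if it has a computable
approximation with $\sum_s\mathbf c_\Omega(x_s,s)<\infty$, where the sum is over
the stages with $A_{s+1}\ne A_s$, and $x_s$ is the least position that changes.

The basic step is Cooper's strategy for building a properly d.c.e.\
degree~\cite{Cooper}. We let $D$ trace a computation from $A$, let $A$ trace the
initial segment of $D$ that was used, and then change $A$. If $D$ does not
respond, its trace retains a wrong value. If it responds, we change $A$ back, and
the trace from $A$ retains a wrong value.

\subsection{The construction}
For each $k\ge1$ and $j\le2k$, define numbers depending on $k$ by $N_0=1$ and
\[
\epsilon_j=2^{-k-j}/N_j,\qquad L_j=N_j+1/\epsilon_j,\qquad
\delta_j=2^{-k-j}/L_j,\qquad N_{j+1}=N_j+L_j .
\]
A \emph{$k$-history} is a sequence $\seq{(c_j,b_j)}_{j<n}$ with $n\le 2k+1$,
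$c_j\le1/\delta_j$ and $b_j\in\{0,1\}$. It is \emph{full} if $n=2k+1$. Let $I_k$
be the finite set of full $k$-histories.

We build $A$ and functionals $\Phi$ and $\Psi$ with inputs in $\bigcup_k I_k$.
There is one requirement for each triple $(D,U,V)$, where $D$ is a c.e.\ set and
$U$, $V$ are oracle traces bounded by $k$ on each $I_k$. It asks that either
$U^D$ does not trace $\Phi^A$, or $V^A$ does not trace $\Psi^D$. By
Lemma~\ref{lem:basic}(a), meeting all requirements ensures that $A$ is not
SJT-equivalent to a c.e.\ set.

When a requirement starts, it picks an unused $k$ and calls the procedure for the
empty $k$-history. The procedure for a full history does nothing. The procedure
for a history $\eta$ of length $j\le2k$ has a counter $c$, initially $0$. Write
$Z_b$ for the set of full histories extending $\eta\cat(c,b)$, and $s$ for the
current stage.
\begin{enumerate}
\item Choose $q$ larger than $s$ and all numbers used so far. For $\zeta\in Z_0$,
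define $\Phi^\sigma(\zeta)=q$, where $\sigma=A_s\rest(q+1)$.
\item At each later stage, look for the shortest $\tau\prec D_s$ such that
$q<|\tau|\le s$ and $q\in U_\zeta^\tau$ for all $\zeta\in Z_0$. If it exists,
define $\Psi^\tau(\zeta)=\tau$ for all $\zeta\in Z_1$. Go to (3) once, in
addition, $\tau\in V^\rho_\zeta$ for all $\zeta\in Z_1$, where $\rho=A_s\rest s$.
\item Put $q$ into $A$, and call the procedure for $\eta\cat(c,0)$. Go to (4)
once $\tau\not\prec D_s$.
\item Stop the procedures running below this one. Remove from $A$ the number $q$
and all numbers put in after it. Call the procedure for $\eta\cat(c,1)$, and take
no further action.
\end{enumerate}
The procedure \emph{expires} if $\mathbf c_\Omega(q,s)>\delta_j$ while it waits
in (2), or if $\mathbf c_\Omega(q,s)>\epsilon_j$ while it waits in (3). It then
stops the procedures running below it, increases $c$, and returns to (1) without
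changing $A$. Expiry takes precedence over passing to the next step.

A \emph{move} is the start of a requirement, an expiry, or the execution of (1),
(3) or (4). At each stage the strongest requirement that can move does so, using
its procedure with the shortest history that can move. All weaker requirements
are then initialised: their procedures stop, and they must start again.

\subsection{Verification}
Fix $k$ and $j$. Only one procedure of depth $j$ runs at any time, and each new
$q$ exceeds the current stage. So its expiries correspond to disjoint increases
of $\Omega$. As $\delta_j\le\epsilon_j$, there are at most $1/\delta_j$ expiries
at depth $j$, and at most $1/\epsilon_j$ of them occur in (3). In particular, $c$
stays within its bound. By induction on $j$, there are at most $N_j$ calls of
depth $j$, and at this depth (3) is executed at most $L_j$ times and (4) at most
$N_j$ times. Hence each requirement moves finitely often.

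Each number enters $A$ at most once, so $A$ is d.c.e. Between the execution of
(3) and that of (4), only larger numbers are put into $A$ or removed from it.
Thus (4) restores $A$ to its state just before (3), and the least position that
it changes is $q$. The total cost for the pair $(k,j)$ is therefore at most
$L_j\delta_j+N_j\epsilon_j=2\cdot2^{-k-j}$. So $A$ is $K$-trivial.

The functionals are consistent. A full history $\zeta=\seq{(c_j,b_j)}$ receives
axioms only from the procedures for $\zeta\rest j$, while their counters equal
$c_j$. If $b_j=0$, depth $j$ gives one axiom for $\Phi$, with $\sigma(q)=0$. The
axioms for $\Phi(\zeta)$ at greater depths are made while $q\in A$. If $b_j=1$,
depth $j$ gives axioms for $\Psi$ with pairwise incomparable strings $\tau$. The
axioms for $\Psi(\zeta)$ at greater depths use longer strings, and are made after
$D$ has moved away from all of these.

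Finally, consider a requirement $(D,U,V)$ after its last move. Suppose that one
of its procedures waits in (2) forever. Then $\sigma\prec A$, so
$\Phi^A(\zeta)=q$ for all $\zeta\in Z_0$. If $U^D$ traces $\Phi^A$, the search in
(2) eventually settles on some $\tau\prec D$, and $\Psi^D(\zeta)=\tau$ for all
$\zeta\in Z_1$. If $V^A$ traced $\Psi^D$ as well, the wait would end. So the
requirement is met.

Otherwise the running procedures determine a full history
$\zeta=\seq{(c_j,b_j)}_{j\le2k}$. If $b_j=0$, the procedure of depth $j$ waits in
(3) forever. So its string $\tau$ is an initial segment of $D$, and its number
$q$ is in $U^D_\zeta$. If $b_j=1$, its string $\rho$ has been restored for good,
so its string $\tau$ is in $V^A_\zeta$. Different depths contribute different
elements. Hence $|U^D_\zeta|+|V^A_\zeta|\ge2k+1$, which is impossible. This
proves Theorem~\ref{thm:noce}.

\section{Concluding remarks and open questions}

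\subsection{The $K$-trivial degrees}
The sets built for Theorem~\ref{thm:density} lie Turing between $A$ and
$A\oplus B$. So the theorem also holds within the c.e.\ members of any Turing
ideal, for instance the $K$-trivial sets.

Write $A\le_{\omega\text{-ML}}B$ if every $\omega$-c.a.\ Martin-L\"of random set
that computes $B$ also computes $A$. On the $K$-trivial sets, $\SJR$ implies this
relation, and the two have the same least degree \cite[Section~4.3]{GNT}. By
\cite[Theorem~3.1]{GMNT}, each $K$-trivial set is computed by the same random
sets as some c.e.\ $K$-trivial set. Theorem~\ref{thm:noce} therefore shows that
the two reducibilities differ on the $K$-trivials.

\subsection{Beyond the c.e.\ sets}
Lemma~\ref{lem:width} and the guarded constructions both depend on computable
enumerability. We have not settled whether Theorem~\ref{thm:density} and
Corollary~\ref{cor:join} extend to arbitrary sets.

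\begin{question}
Is there a minimal SJT-degree?
\end{question}

\begin{question}
For arbitrary sets, does $A\SJE B$ imply $A\oplus B\SJR B$? Does it imply
$A'\equiv_{\mathrm{tt}}B'$?
\end{question}

\end{document}
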